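# A short proof of the FPP bound for $p$-adic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Liu, Lo and Mason-Brown proved that the exponent of the infinitesimal character of a unitary representation of a reductive $p$-adic group lies in the fundamental parallelepiped. They assume a local Langlands correspondence satisfying the Kazhdan–Lusztig hypothesis. We give a short proof that uses no Vogan varieties, perverse sheaves or multiplicity formulas. It needs only two elementary consequences of their hypotheses and applies to every connected reductive group. Over local fields of characteristic $p>3$ it gives the bound unconditionally.

## 1. Introduction

Let $k$ be a non-archimedean local field, with Weil group $W_k$ and absolute Galois group $\Gamma$. Let $G$ be the group of $k$-points of a connected reductive $k$-group. Its pinned dual group $G^\vee$ has Lie algebra $\mathfrak g^\vee$, maximal torus $T^\vee$ and Weyl group $W$. Put
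$$V=X_*(T^\vee)\otimes\mathbb R\subset\mathfrak g^\vee .$$
Let $\Phi\supset\Phi^+\supset\Delta$ be the roots, positive roots and simple roots of $G^\vee$. They are linear forms on $V$, and $\Delta$ is the set of simple coroots of $G$.

The infinitesimal character of an $L$-parameter $\phi$ is
$$\lambda_\phi(w)=\phi\bigl(w,\operatorname{diag}(|w|^{1/2},|w|^{-1/2})\bigr).$$
Up to conjugacy it has the form $\lambda_0(w)|w|^{\nu}$, where $\lambda_0$ is bounded and $\nu\in V$ is dominant, $\Gamma$-fixed and centralized by $\lambda_0$ [SZ, Theorem 4.6]. The element $\nu=\nu(\lambda_\phi)$ is unique and is called the *exponent*.

**Theorem 1** ([JLLM, Theorems 1.3 and 3.1]). *Let $k$ have characteristic $0$, and let $G$ be a pure inner form of a quasi-split group. Assume a local Langlands correspondence that is compatible with the Langlands classification (LC) and satisfies the Kazhdan–Lusztig hypothesis (KL), as formulated in [JLLM, §§2.4–2.5]. If $\phi$ is the parameter of an irreducible unitary representation of $G$, then $\alpha(\nu(\lambda_\phi))\le 1$ for all $\alpha\in\Delta$.*

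### Previous work

For real groups, the fundamental parallelepiped (FPP) bound goes back to Barbasch in the spherical case [Ba]. Its general form was conjectured by Adams, Miller and Vogan and proved by Davis and Mason-Brown [DM]. Miller [Mi] treats minimal principal series of split exceptional real groups by a different method. For $p$-adic symplectic and odd orthogonal groups, Tadić has a stronger bound [T3].

The only previous proof of Theorem 1 that I know is the one in [JLLM]. It identifies the Vogan variety of $G$ with that of a Levi subgroup, and matches component groups and standard modules. It then inverts the Kazhdan–Lusztig matrices of both groups to show that induction from the Levi subgroup preserves irreducibility. Finally it deforms the representation to infinity. Lo and Ray [LR] have since described parabolic induction on Vogan varieties in general, again under (KL).

### What is new

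Let $P=MN$ be a standard parabolic subgroup, and let $\mathfrak m^\vee\subset \mathfrak g^\vee$ be the dual Levi subalgebra, with roots $\Phi_M$. The positive real characters $\chi_x$ of $M$ are indexed by
$$\mathfrak a_M^*=\{x\in V^\Gamma:\gamma(x)=0\text{ for all }\gamma\in\Phi_M\}.$$
This space centralizes $\mathfrak m^\vee$. Let $C_P\subset\mathfrak a_M^*$ be the open cone on which every $\alpha\in\Delta\setminus\Phi_M$ is positive. For an irreducible tempered representation $\tau$ of $M$ and $x\in C_P$, the normalized induced representation
$$I(P,\tau,x)=\operatorname{Ind}_P^G(\tau\otimes\chi_x)$$
is a *standard module*. Its Langlands quotient is denoted $J(P,\tau,x)$.

**Theorem 2.** *Let $k$ and $G$ be arbitrary. Suppose that a dominant element $\nu(\pi)\in V^\Gamma$ is attached to each irreducible smooth representation $\pi$ of $G$, with the following properties.*

**(H1)** *For each pair $(P,\tau)$ there is an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak m^\vee$, possibly zero, with $h\in V$ and*
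$$\nu(J(P,\tau,x))\in W\cdot(x+h/2)\qquad\text{for all }x\in C_P .$$

**(H2)** *The function $\nu$ is constant on the composition factors of each standard module.*

*Then $\alpha(\nu(\pi))\le1$ for every irreducible unitary $\pi$ and every $\alpha\in\Delta$.*

In the setting of Theorem 1, (H1) is immediate from (LC), and (H2) is part of the statement of (KL); see §4. So Theorem 2 contains Theorem 1. It does not need the Kazhdan–Lusztig multiplicity formula, enhanced parameters, bijectivity of the correspondence, or the restriction to pure inner forms.

In characteristic $0$ the result is still conditional for general $G$. In positive characteristic, (H1) and (H2) follow from known theorems. This gives the following statement, which to my knowledge is new.

**Corollary 3.** *Let $k$ have characteristic $p>3$, and let $G$ be any connected reductive group over $k$. The exponent $\nu$ of the Genestier–Lafforgue parameter of any irreducible unitary representation of $G$ satisfies $\alpha(\nu)\le1$ for all $\alpha\in\Delta$.*

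Like [JLLM], we use the classical idea of deforming to infinity (see [T2]). The simplification is that we only need to know where a *standard* module can be reducible, and this follows from the Cauchy–Schwarz inequality (Lemma 4). The rank-one factorization of the long intertwining operator then controls the Langlands quotients. That factorization is a standard tool in unitarity questions; see [Ba], and [Mi] for its use along fundamental weights. Lemma 5 plays the role of [JLLM, Lemma 3.4], with a shorter proof. No result of [JLLM] is used.

## 2. Standard facts

We use four classical facts, none of which involves $L$-parameters.

Fix an invariant symmetric bilinear form $(\ ,\ )$ on $\mathfrak g^\vee$ that is $\Gamma$-invariant and positive definite on $V$. Fix $P=MN$ and $\tau$, and write $C=C_P$, $I(x)=I(P,\tau,x)$ and $J(x)=J(P,\tau,x)$.

Let $\Sigma\subset\mathfrak a_M^*$ be the set of reduced roots in $N$ of the split centre of $M$. For $\beta\in\Sigma$ write $\beta(x)=(\beta,x)$. The hyperplanes $\beta=0$ intersect in $\mathfrak a_G^*$. They cut $\mathfrak a_M^*$ into chambers, which correspond to the parabolic subgroups $Q$ with Levi factor $M$. The chamber $C$, on which all $\beta\in\Sigma$ are positive, corresponds to $P$. The chamber $-C$ corresponds to the opposite subgroup $\bar P$.

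Put $I_Q(x)=\operatorname{Ind}_Q^G(\tau\otimes\chi_x)$. Restrict functions to a special maximal compact subgroup $K_0$ in good position relative to $M$. This realizes $I_Q(x)$ on an admissible $K_0$-module $X_Q$ that does not depend on $x$.

**(F1) Langlands classification** ([BW, XI.2], [Ko, §3]). Every irreducible representation is a Langlands quotient, and its data are unique up to conjugacy. For $x\in C$, the representation $J(x)$ is the unique irreducible quotient of $I(x)$. It is the image of the standard intertwining operator $A(x):I_P(x)\to I_{\bar P}(x)$.

**(F2) Langlands' inequality** ([BW, XI.2.13]; see also [BJ]). If $x\in C$ and $I(x)$ is reducible, then $I(x)$ has a composition factor $J(P',\tau',x')$ with $|x'|<|x|$.

The usual formulation is that $J(x)$ occurs once, and that for every other factor $x-x'$ is a nonzero non-negative combination of positive relative roots. Since $x'$ is dominant, this gives $|x|^2-|x'|^2=|x-x'|^2+2(x',x-x')>0$.

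**(F3) Rank-one factorization** ([Wa, IV.1–IV.2], [BDK, Lemma 5.4]). Let $P=P_0,P_1,\dots,P_r=\bar P$ be a minimal gallery of chambers, whose $i$-th step crosses the hyperplane $\beta_i=0$. For $x\in C$,
$$A(x)=A_r(x)\cdots A_1(x),\qquad A_i(x):I_{P_{i-1}}(x)\to I_{P_i}(x).$$
As a map $X_{P_{i-1}}\to X_{P_i}$, the intertwining operator $A_i(x)$ depends only on $\beta_i(x)$, and does so continuously. All the $I_{P_i}(x)$ have the same composition factors.

**(F4) Boundedness** ([T1, Theorem 2.5]; see also [BW, XI.3]). The set of $x\in C$ for which $J(x)$ is unitary is bounded. This reflects the boundedness of unitary matrix coefficients.

## 3. Proof of Theorem 2

In Lemmas 4 and 5 we assume (H1) and (H2), and $(e,h,f)$ is the triple attached to $(P,\tau)$.

**Lemma 4.** *If $x\in C$ and $I(x)$ is reducible, then $\gamma(x+h/2)=1$ for some $\gamma\in\Phi\setminus\Phi_M$.*

*Proof.* Put $y=x+h/2$. Take a factor $J(P',\tau',x')$ as in (F2), with triple $(e',h',f')$. By (H1) and (H2), after conjugating $x'$ and this triple by a representative of an element of $W$, we have $y=x'+h'/2$. In particular $[y,e']=e'$.

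If the conclusion fails, the $1$-eigenspace of $\operatorname{ad}y$ lies in $\mathfrak m^\vee$. Then $[x,e']=0$, so
$$(x,h')=(x,[e',f'])=([x,e'],f')=0 .$$
In the same way $(x,h)=0$. Hence
$$|x|^2=(x,y)=(x,x')\le|x|\,|x'|,$$
which contradicts $|x'|<|x|$. ∎

**Lemma 5.** *Let $\mu\in C$, $\nu=\nu(J(\mu))$ and $y=\mu+h/2$. Suppose that $\alpha(\nu)>1$ for some $\alpha\in\Delta$. Then there is $\omega\in\overline C\setminus\mathfrak a_G^*$ such that, for all $\gamma\in\Phi$,*
$$\gamma(\omega)>0\ \Longrightarrow\ \gamma(y)>1. \tag{1}$$

*Proof.* Let $\varpi\in V\cap[\mathfrak g^\vee,\mathfrak g^\vee]$ be the sum of the fundamental coweights dual to those $\alpha\in\Delta$ with $\alpha(\nu)>1$. It is non-central, and it is $\Gamma$-fixed because $\nu$ is. Since $\nu$ is dominant, $\gamma(\varpi)>0$ implies $\gamma(\nu)>1$. Write $y=v\nu$ with $v\in W$, and put $\omega=v\varpi$. Then (1) holds, and it remains to show that $\omega\in\overline C$.

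By (1), applied to $\pm\gamma$, every root with $\gamma(y)=\pm1$ vanishes on $\omega$. Since $[y,e]=e$ and $[y,f]=-f$, the element $\omega$ commutes with $e$ and $f$. So the automorphism
$$\sigma=\exp(\operatorname{ad}e)\exp(-\operatorname{ad}f)\exp(\operatorname{ad}e)$$
fixes $\omega$ and $\mu$, and sends $h$ to $-h$.

Let $\mathfrak u$ be the sum of the positive eigenspaces of $\operatorname{ad}\omega$. It is stable under $\sigma$. By (1), all eigenvalues of $y=\mu+h/2$ on $\mathfrak u$ exceed $1$, so the same holds for $\sigma y=\mu-h/2$. Averaging, we find that $\gamma(\omega)>0$ implies $\gamma(\mu)>1$, and hence $\gamma\in\Phi^+\setminus\Phi_M$.

Thus $\omega$ is dominant and vanishes on $\Phi_M$. Being dominant, it equals $\varpi$, so it is $\Gamma$-fixed. Therefore $\omega\in\overline C$. ∎

For $\beta\in\Sigma$ and $c>0$, call the hyperplane $H=\{\beta=c\}\subset\mathfrak a_M^*$ a *wall* if $I(x)$ is reducible for every $x\in H\cap C$. The next statement is unconditional.

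**Proposition 6.** *Let $\mu\in C$ and $\omega\in\overline C\setminus\mathfrak a_G^*$. If $J(\mu)$ is unitary, then there is a wall $\{\beta=c\}$ with $c\ge\beta(\mu)$ and $\beta(\omega)>0$.*

*Proof.* Suppose to the contrary that
$$\beta(\omega)=0\quad\text{for every wall }\{\beta=c\}\text{ with }c\ge\beta(\mu). \tag{2}$$
We shall produce a ray of unitary representations, contradicting (F4).

*Step 1: symmetrizing $\omega$.* Let $\dagger$ denote the Hermitian dual. Integration over $K_0$ gives a sesquilinear pairing $\langle\ ,\ \rangle$ that identifies $I_{\bar P}(x)^\dagger$ with $I_{\bar P}(-x)$. For $x\in C$ we have $J(x)\subset I_{\bar P}(x)$, so $J(x)^\dagger$ is the Langlands quotient with data $(\bar P,\tau,-x)$.

Since $J(\mu)^\dagger\cong J(\mu)$, (F1) gives $n\in N_G(M)$ carrying $(P,\tau,\mu)$ to $(\bar P,\tau,-\mu)$. This is the usual Knapp–Zuckerman criterion; compare [BM, §5]. We may take $n\in K_0$, because $K_0$ contains representatives of the relative Weyl group.

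Put $\theta x=-nx$. Then $\theta$ has finite order, fixes $\mu$, and preserves $C$ and $\Sigma$. Left translation by $n$, followed by a fixed isomorphism $n\tau\cong\tau$, gives isomorphisms
$$T:I_P(x)\xrightarrow{\ \sim\ }I_{\bar P}(-\theta x).$$
The underlying map $X_P\to X_{\bar P}$ does not depend on $x$. In particular $J(x)\cong J(\theta x)^\dagger$.

Now $I(x)$ is irreducible exactly when $\dim J(x)^K=\dim X_P^K$ for all open subgroups $K\subset K_0$. So $I(x)$ is irreducible if and only if $I(\theta x)$ is, and $\theta$ permutes the walls. Hence (2) holds for each $\theta^j\omega$. Replace $\omega$ by the sum of its $\theta$-orbit, which still lies in $\overline C\setminus\mathfrak a_G^*$ and satisfies (2). The points
$$\mu_s=\mu+s\omega\in C\qquad(s\ge0)$$
are now fixed by $\theta$.

*Step 2: $\ker A(\mu_s)$ does not depend on $s$.* Apply (F3) to a minimal gallery through the chamber containing $\omega-\varepsilon\mu$, for small $\varepsilon>0$. Such a gallery exists because every chamber lies on a minimal gallery from $C$ to $-C$. It crosses first the hyperplanes with $\beta(\omega)=0$, and then those with $\beta(\omega)>0$.

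The factors $A_i(\mu_s)$ of the first kind do not depend on $s$. So it suffices to show that those of the second kind are injective.

Suppose $\beta_i(\omega)>0$. By (2), the hyperplane $\{\beta_i=\beta_i(\mu_s)\}$ is not a wall, so it contains a point $x\in C$ with $I(x)$ irreducible. Then $I_{P_{i-1}}(x)$ is irreducible too. Also $A_i(x)\ne0$, because $A(x)\neq0$. Hence $A_i(\mu_s)=A_i(x)$ is injective.

*Step 3: positivity persists.* By Step 2, all the $J(\mu_s)$ are realized on the same $K_0$-module $E=X_P/\ker A(\mu)$. The formula
$$B_s(\xi,\eta)=\langle A(\mu_s)\xi,\,T\eta\rangle$$
defines an invariant sesquilinear form on $I(\mu_s)$, continuous in $s$. Its left kernel is $\ker A(\mu_s)$. So is its right kernel, which is the kernel of a surjection from $I(\mu_s)$ onto the irreducible representation $J(\mu_s)^\dagger$. Thus $B_s$ is a nondegenerate form on $E$.

By Schur's lemma, $\overline{B_s(\eta,\xi)}=z(s)B_s(\xi,\eta)$ for a continuous function $z$ of modulus $1$. After multiplying $B_s$ by a continuous square root of $z(s)$, we may assume that every $B_s$ is Hermitian.

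Since $J(\mu)$ is unitary, $B_0$ is definite, say positive. On each finite-dimensional space $E^K$, the $B_s$ form a continuous family of nondegenerate Hermitian forms, so all of them are positive definite. The spaces $E^K$ exhaust $E$. Hence $J(\mu_s)$ is unitary for all $s\ge0$, contradicting (F4). ∎

**Proof of Theorem 2.** Suppose that $\pi=J(\mu)$ is unitary and violates the bound. Take $y$ and $\omega$ from Lemma 5. By Proposition 6, some wall $H$ is not parallel to $\omega$ and contains a point $\mu+s\omega$ with $s\ge0$.

By Lemma 4, the nonempty open subset $H\cap C$ of $H$ is covered by the finitely many sets
$$H_\gamma=\{x\in\mathfrak a_M^*:\gamma(x+h/2)=1\},\qquad\gamma\in\Phi\setminus\Phi_M .$$
These are affine hyperplanes, since $\gamma(\mu)\ne0$. So $H=H_\gamma$ for some $\gamma$. It follows that $\gamma(\omega)\ne0$ and
$$\gamma(y)+s\gamma(\omega)=1 .$$
By (1), the left side is greater than $1$ if $\gamma(\omega)>0$, and less than $-1$ if $\gamma(\omega)<0$. This is a contradiction. ∎

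## 4. Deduction of Theorem 1 and Corollary 3

Let $\phi_\tau$ be a tempered $L$-parameter of $M$. Its restriction to $\mathrm{SL}_2(\mathbb C)$ gives a triple $(e,h,f)$ in $\mathfrak m^\vee$, and after conjugating in $M^\vee$ we have $h\in V$. For $x\in\mathfrak a_M^*$, the twist $\phi=\phi_\tau|\cdot|^x$, viewed as a parameter of $G$, satisfies
$$\lambda_\phi(w)=\phi_\tau(w,1)\,|w|^{x+h/2}.$$
The first factor is bounded and commutes with the second. Choose $w$ with $|w|\ne1$ that acts trivially on $G^\vee$. Then $|w|^{x+h/2}$ is the hyperbolic part of the $G^\vee$-component of $\lambda_\phi(w)$, so
$$\nu(\lambda_\phi)\in W\cdot(x+h/2). \tag{3}$$

**Proof of Theorem 1.** Put $\nu(\pi)=\nu(\lambda_{\mathrm{LLC}(\pi)})$. Hypothesis (LC) says in particular that $J(P,\tau,x)$ has parameter $\phi_\tau|\cdot|^x$, where $\phi_\tau=\mathrm{LLC}_M(\tau)$ is tempered. So (3) gives (H1).

Hypothesis (KL) expresses each standard module as a sum of irreducible representations with the same infinitesimal character as its Langlands quotient [JLLM, (2.5)], and prescribes the multiplicities. Forgetting the multiplicities leaves (H2). Now apply Theorem 2. ∎

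**Proof of Corollary 3.** Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. We use two results.

* Genestier and Lafforgue attach a semisimple parameter $\lambda_\pi$ to each irreducible representation $\pi$ of each connected reductive group over $k$. This is compatible with twisting by characters, with central characters, and with passing to subquotients of normalized parabolic induction ([GL]; see [GHS, §2]).
* If $p>3$ and $\tau$ is tempered, then $\lambda_\tau=\lambda_{\phi_\tau}$ for an essentially tempered $L$-parameter $\phi_\tau$ [GHS, Theorem 1.2 and Corollary 1.3].

Since $\tau$ has unitary central character, $\phi_\tau$ is in fact tempered. By the first result, every composition factor of $I(P,\tau,x)$ has semisimple parameter $\lambda_{\phi_\tau}|\cdot|^x$. So $\nu(\pi)=\nu(\lambda_\pi)$ satisfies (H2), and by (3) it satisfies (H1). Now apply Theorem 2. ∎

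**Remark.** Proposition 6 can be sharper than the FPP bound. Let $\rho\not\cong\rho'$ be unitary supercuspidal representations of $\mathrm{GL}_d(k)$. Take $G=\mathrm{GL}_{3d}(k)$, $\tau=\rho\otimes\rho'\otimes\rho$ and $\mu=(b,0,-b)$ with $b>0$, as in [JLLM, Example 4.1]. The only wall is $x_1-x_3=1$. So unitarity forces $b\le\frac12$, which is the exact bound, whereas the FPP bound gives $b\le1$.

## References

[Ba] D. Barbasch, *The unitary spherical spectrum for split classical groups*, J. Inst. Math. Jussieu 9 (2010), 265–356.

[BDK] J. Bernstein, P. Deligne and D. Kazhdan, *Trace Paley–Wiener theorem for reductive $p$-adic groups*, J. Analyse Math. 47 (1986), 180–192.

[BJ] D. Ban and C. Jantzen, *The Langlands classification for non-connected $p$-adic groups II: multiplicity one*, Proc. Amer. Math. Soc. 131 (2003), 3297–3304.

[BM] D. Barbasch and A. Moy, *A unitarity criterion for $p$-adic groups*, Invent. Math. 98 (1989), 19–37.

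[BW] A. Borel and N. Wallach, *Continuous cohomology, discrete subgroups, and representations of reductive groups*, 2nd ed., Amer. Math. Soc., 2000.

[DM] D. Davis and L. Mason-Brown, *The FPP conjecture for real reductive groups*, preprint, 2024.

[GHS] W. T. Gan, M. Harris and W. Sawin, *Local parameters of supercuspidal representations*, with an appendix by R. Beuzart-Plessis, Forum Math. Pi 12 (2024); arXiv:2109.07737.

[GL] A. Genestier and V. Lafforgue, *Chtoucas restreints pour les groupes réductifs et paramétrisation de Langlands locale*, arXiv:1709.00978.

[JLLM] D. Jiang, B. Liu, C.-H. Lo and L. Mason-Brown, *The FPP conjecture for $p$-adic groups*, arXiv:2509.18320.

[Ko] T. Konno, *A note on the Langlands classification and irreducibility of induced representations of $p$-adic groups*, Kyushu J. Math. 57 (2003), 383–409.

[LR] C.-H. Lo and M. Ray, *Parabolic induction and pullback of perverse sheaves on Vogan varieties*, arXiv:2611.14156.

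[Mi] S. D. Miller, *Non-unitarity outside the fundamental parallelepiped*, arXiv:2608.11355.

[SZ] A. Silberger and E.-W. Zink, *Langlands classification for $L$-parameters*, J. Algebra 511 (2018), 299–357.

[T1] M. Tadić, *Geometry of dual spaces of reductive groups (non-archimedean case)*, J. Analyse Math. 51 (1988), 139–181.

[T2] M. Tadić, *An external approach to unitary representations*, Bull. Amer. Math. Soc. 28 (1993), 215–252.

[T3] M. Tadić, *On reducibility and unitarizability for classical $p$-adic groups, some general results*, Canad. J. Math. 61 (2009), 427–450.

[Wa] J.-L. Waldspurger, *La formule de Plancherel pour les groupes $p$-adiques (d'après Harish-Chandra)*, J. Inst. Math. Jussieu 2 (2003), 235–333.
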